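\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CALD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Modr}{\mathrm{Mod}\text{-}}

\begin{document}

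\title{Silting and quasi-tilting classes over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breaz and \v Zemli\v cka proved that over a right perfect or right hereditary ring a torsion class $\mathcal T$ is generated by a silting module as soon as the ring has a special $\mathcal T$-preenvelope. We find the condition which has to be added over an arbitrary ring, and we characterize the rings over which nothing has to be added. A commutative ring is of this kind if and only if none of its localizations at primes has a non-trivial idempotent ideal. A ring of weak global dimension at most one is of this kind if and only if its idempotent ideals are traces of projective right modules. The theorem extends to all left semiartinian rings, but it fails over a left perfect ring and over a right noetherian domain.
\end{abstract}

\maketitle

\section{Introduction}

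Approximations often allow us to recognize that a torsion class has a good generator. Over a finite dimensional algebra the functorially finite torsion classes of finitely generated modules correspond to support $\tau$-tilting modules, \cite{AIR}. Over any ring the special preenveloping torsion classes correspond to tilting modules, \cite{ATT}.

Silting modules, defined in \cite{AMV}, generalize both of these kinds of modules. If $\CT$ is generated by a silting module then there is a $\CT$-preenvelope $R\to M$ with $\Ext^1(M,\CT)=0$. We will call a torsion class with such a preenvelope \textsl{quasi-tilting}, since these are the classes generated by finendo quasi-tilting modules. Breaz and \v Zemli\v cka proved that every quasi-tilting class of right modules is silting if the ring is right perfect or right hereditary, \cite[Theorems 2.4 and 2.6]{BZ}.

Angeleri H\"ugel and Hrbek obtained the same conclusion, even for all definable torsion classes, over left noetherian rings, \cite[Section 3]{AH}; see also \cite{AH2} for hereditary rings. It does not hold over every ring, as is shown by the counterexamples in \cite[Example 5.4]{AH}, \cite[Example 2.5]{BZ} and \cite{BHPST}. The first two of these are classes $\Modr R/I$ with $I$ idempotent. Argud\'in-Monroy, Bravo and Parra proved that $R/I$ is a silting module when $I$ is the trace of a projective module, and they proved the converse when $R/I$ has a projective cover, \cite{ABP}.

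Here we remove the hypothesis on the ring from the theorems of Breaz and \v Zemli\v cka. Over any ring, a quasi-tilting class is silting if and only if the kernel of $R\to M$ is a sum of finitely generated left ideals $L$ with $M\otimes_RL=0$ (Theorem \ref{general}). One consequence is that the converse in \cite{ABP} needs no projective cover (Corollary \ref{ttf}). Another is a necessary and sufficient condition, of Nakayama type, for all quasi-tilting classes over a given ring to be silting (Theorem \ref{rings}). This condition holds for a class of rings which contains the left semiartinian, hence the right perfect, rings (Theorem \ref{nilpotent}). In weak global dimension at most one it says exactly that all idempotent ideals are traces of projective right modules (Theorem \ref{weak}). For commutative rings it says exactly that no localization at a prime has a non-trivial idempotent ideal (Theorem \ref{commutative}). We do not reduce it to a condition on idempotent ideals for all rings; Examples \ref{local-domain} and \ref{left-perfect} show that the trace condition alone is not sufficient.

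In the last section we prove that the sides cannot be exchanged in the perfect or in the noetherian case. There are quasi-tilting classes which are not silting over a left perfect ring (Example \ref{left-perfect}) and over a right noetherian domain (Theorem \ref{right-noetherian}). The domain is constructed from a group of piecewise linear homeomorphisms of the real line.

Throughout, $R$ is a ring with identity, $J(R)$ is its Jacobson radical, and $\Modr R$ is its category of right modules. Modules are right modules and ideals are two-sided unless we say otherwise. Tensor products are taken over $R$, and $X^+=\Hom_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$. For a class $\CX$ of right or of left modules, $\Gen(\CX)$ (respectively $\Add(\CX)$) consists of the epimorphic images (direct summands) of direct sums of modules from $\CX$.

\section{Silting classes}

For a homomorphism $\sigma$ between projective modules we write
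$$\CALD_\sigma=\{X\in\Modr R\mid \Hom(\sigma,X)\text{ is surjective}\}.$$
A module $T$ is \textsl{silting} if $T=\Coker(\sigma)$ for some such $\sigma$ with $\CALD_\sigma=\Gen(T)$, and then $\Gen(T)$ is a \textsl{silting class}. It is \textsl{partial silting} if we only ask that $\CALD_\sigma$ be a torsion class containing $T$.

To a class $\CX\subseteq\Modr R$ and a class $\CS$ of finitely presented left modules we attach:
\begin{itemize}
\item ${^\perp\CX}=\{Y\in\Modr R\mid \Ext^1(Y,X)=0\text{ for all }X\in\CX\}$,
\item $\CX^\top=\{{_RF}\text{ finitely presented}\mid X\otimes F=0\text{ for all }X\in\CX\}$,
\item ${^\top\CS}=\{X\in\Modr R\mid X\otimes F=0\text{ for all }F\in\CS\}$, and
\item $\widehat{\CX}={^\top(\CX^\top)}$.
\end{itemize}

Let $\CT$ be a torsion class. A homomorphism $\epsilon:R\to M$ with $M\in\CT$ is a \textsl{$\CT$-preenvelope} if for every $x\in X\in\CT$ some homomorphism $M\to X$ sends $\epsilon(1)$ to $x$. In this case $\CT=\Gen(M)$, and $\Ker(\epsilon)$ is the annihilator of $\CT$, so it is an ideal. We say that $\epsilon$ is \textsl{special} if moreover $M\in{^\perp\CT}$; it is not required to be monic. The class $\CT$ is \textsl{quasi-tilting} if $R$ has a special $\CT$-preenvelope. A preenvelope $\epsilon$ is an \textsl{envelope} if all endomorphisms $\alpha$ with $\alpha\epsilon=\epsilon$ are invertible, and every $\CT$-envelope of $R$ is special, \cite[Lemma 2.11]{BZ}.

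By \cite[Section 3]{AMV}, a module $Q$ is finendo quasi-tilting if and only if $\CT=\Gen(Q)$ is a torsion class and $Q$ is tilting over $R/\Ann(Q)$. Then $\Add(Q)=\CT\cap{^\perp\CT}$, and the classes $\CT$ obtained in this way are the quasi-tilting ones. All silting modules are finendo quasi-tilting. We will also use two known theorems.

\begin{enumerate}[(A)]
\item \cite[Theorem 2.1]{ATT} If $\CT$ is a torsion class and there is an exact sequence $0\to R\to M\to K\to0$ with $M\in\CT$ and $K\in{^\perp\CT}$, then $\CT$ is generated by a tilting module. In particular it is a silting class which contains the injective modules.
\item \cite[Section 6]{MS} The silting classes are exactly the intersections of classes $\CALD_\sigma$, where $\sigma$ runs through a set of homomorphisms between finitely generated projective modules.
\end{enumerate}

For $\sigma$ as in (B) the cokernel of $\Hom(\sigma,X)$ is $X\otimes\Coker(\Hom(\sigma,R))$. Thus (B) says that the silting classes are exactly the classes ${^\top\CS}$. It follows that they are closed under intersections, and that $\widehat\CX$ is the smallest silting class containing $\CX$. Note that $(\widehat\CX)^\top=\CX^\top$.

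We first describe all quasi-tilting classes in terms of silting classes.

\begin{proposition}\label{structure}
For a class $\CT\subseteq\Modr R$ the following statements are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\CT$ is a quasi-tilting class;
\item $\CT=\CALD\cap\Modr R/I$, where $\CALD$ is a silting class and $I$ is an ideal such that $XI=XI^2$ for all $X\in\CALD$.
\end{enumerate}

If they hold and $U$ is the annihilator of $\CT$, then
\begin{enumerate}[{\rm (a)}]
\item $\CT=\widehat\CT\cap\Modr R/U$,
\item $X\otimes U=0$ for all $X\in\CT$,
\item $X\otimes (U/U^2)=0$ and $XU=XU^2$ for all $X\in\widehat\CT$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2) It is enough to prove (a), (b) and (c). A special preenvelope $R\to M$ induces an exact sequence
$$0\to R/U\to M\to K\to 0.$$
For $X\in\CT$ the map $\Hom(M,X)\to\Hom(R/U,X)$ is onto and $\Ext_R^1(M,X)=0$. Hence $\Ext_R^1(K,X)=0$, and so $\Ext^1_{R/U}(K,X)=0$. By (A), $\CT$ is a silting class in $\Modr R/U$ which contains the injective $R/U$-modules.

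Every finitely presented left $R/U$-module has the form $F/UF$ with $F$ finitely presented over $R$, as we see by lifting a presentation matrix. So (B), applied to $R/U$, gives $\CT={^\top\CS}\cap\Modr R/U$ for some class $\CS$ of finitely presented left $R$-modules. Since $\CT\subseteq\widehat\CT\subseteq{^\top\CS}$, we obtain (a).

The right $R/U$-module $(R/U)^+$ is injective, hence it is in $\CT$. Therefore
$$\Tor_1^R(M,R/U)^+\cong\Ext^1_R(M,(R/U)^+)=0,$$
which means that the multiplication map $M\otimes U\to M$ is injective. This map is zero, so $M\otimes U=0$. Now (b) follows from $\CT=\Gen(M)$.

If $X\in\widehat\CT$ then $X/XU\in\CT$ by (a), hence $X\otimes(U/U^2)\cong(X/XU)\otimes U=0$ by (b). As $XU/XU^2$ is an epimorphic image of this group, (c) holds.

(2)$\Rightarrow$(1) Clearly $\CT$ is closed under direct sums and epimorphic images. If $X$ is an extension of two modules from $\CT$ then $X\in\CALD$ and $XI=XI^2=0$. So $\CT$ is a torsion class in $\Modr R$. In $\Modr R/I$ it is the silting class defined by the modules $F/IF$ with $F\in\CALD^\top$. Hence there is a $\CT$-preenvelope $R/I\to M$ with $\Ext^1_{R/I}(M,\CT)=0$. Every extension of $M$ by a module from $\CT$ is an $R/I$-module, so it splits. Thus $R\to R/I\to M$ is a special $\CT$-preenvelope.
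\end{proof}

The next lemma is a form of the duality between silting classes and cosilting classes of cofinite type from \cite[Section 3]{AH}. We give a direct proof.

\begin{lemma}\label{null}
Let $\CALD$ be a silting class and $Y$ a left module. Then $X\otimes Y=0$ for all $X\in\CALD$ if and only if $Y\in\Gen(\CALD^\top)$.
\end{lemma}

\begin{proof}
Only the direct implication needs a proof. Let $Y_0$ be the sum of the images of all homomorphisms from modules in $\CALD^\top$ to $Y$, and put $Z=Y/Y_0$.

We claim that every $f:F\to Z$ with $F\in\CALD^\top$ is zero. Choose a presentation $R^m\overset{\rho}\to R^n\to F\to0$ and lift $f$ to $g:R^n\to Y$. The image of $g\rho$ lies in $Y_0$, and $\CALD^\top$ is closed under finite direct sums, so $g\rho$ factors through some $j:R^m\to F'$ with $F'\in\CALD^\top$. The pushout $F''$ of $\rho$ and $j$ is finitely presented, and the exact sequence $F'\to F''\to F\to0$ shows that $F''\in\CALD^\top$. Since $g$ factors through $F''$, its image lies in $Y_0$. This proves the claim.

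It follows that $Z^+\otimes F\cong\Hom(F,Z)^+=0$ for all $F\in\CALD^\top$, so $Z^+\in\widehat\CALD=\CALD$. Then $Z^+\otimes Y=0$, hence $\Hom(Z^+,Z^+)\cong(Z^+\otimes Z)^+=0$, and $Z=0$.
\end{proof}

We can now characterize the silting classes over any ring.

\begin{theorem}\label{general}
For a torsion class $\CT$ of modules over an arbitrary ring $R$ the following statements are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\CT$ is generated by a silting module;
\item there is a special $\CT$-preenvelope $\epsilon:R\to M$ such that $\Ker(\epsilon)$ is a sum of finitely generated left ideals $L$ with $M\otimes L=0$.
\end{enumerate}

If they hold, then every special $\CT$-preenvelope of $R$ has the property in {\rm (2)}.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Let $\epsilon:R\to M$ be any special preenvelope. By Proposition \ref{structure}(b) and Lemma \ref{null}, $\Ker(\epsilon)$ is a sum of epimorphic images $L$ of modules from $\CT^\top$. These are finitely generated and satisfy $M\otimes L=0$.

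(2)$\Rightarrow$(1) Put $U=\Ker(\epsilon)$ and $m=\epsilon(1)$. Let $L\cong R^n/Z$ be a left ideal with $M\otimes L=0$. It is the direct limit of the modules $R^n/Z'$, where $Z'$ runs through the finitely generated submodules of $Z$. Tensor products commute with direct limits, so for one of these modules $F=R^n/Z'$ the canonical generators $y_1,\dots,y_n$ satisfy $m\otimes y_i=0$ in $M\otimes F$.

If $x\in X\in\CT$, some homomorphism $M\to X$ sends $m$ to $x$, hence $x\otimes y_i=0$ for all $i$. Therefore $F\in\CT^\top$. For $X\in\widehat\CT$ the group $XL$ is an epimorphic image of $X\otimes F=0$. Summing over $L$ we obtain $XU=0$. By Proposition \ref{structure}(a) we have $\CT=\widehat\CT$, and this is a silting class.
\end{proof}

The equality $M\otimes\Ker(\epsilon)=0$ is automatic for a special preenvelope, so the whole content of the additional condition is finiteness. For instance, it holds whenever $\Ker(\epsilon)$ is a direct sum of finitely generated left ideals.

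In the following corollary, (3)$\Rightarrow$(1) is \cite[Theorem A]{ABP}, while (1)$\Rightarrow$(3) is proved in \cite[Theorem B]{ABP} when $R/I$ has a projective cover.

\begin{corollary}\label{ttf}
For an idempotent ideal $I$ the following statements are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $R/I$ is a silting right $R$-module;
\item $\Modr R/I$ is a silting class in $\Modr R$;
\item $I$ is the trace of a projective right module.
\end{enumerate}
\end{corollary}

\begin{proof}
It remains to prove (2)$\Rightarrow$(3). We use the criterion of Herbera and P\v r\'ihoda, \cite[Section 2]{HP}, which builds on \cite{Wh}: (3) holds if and only if every finite subset of $I$ lies in a finitely generated left ideal $L$ such that $L'L=L$ for some finitely generated left ideal $L'$ with $L\subseteq L'\subseteq I$.

The projection $R\to R/I$ is a special preenvelope. By Theorem \ref{general}, every finite subset of $I$ lies in a left ideal $L=\sum_{i=1}^n Rx_i\subseteq I$ with $IL=L$. We write $x_i=\sum_jb_{ij}x_j$ with $b_{ij}\in I$, and we take $L'=L+\sum_{i,j}Rb_{ij}$.
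\end{proof}

Next we characterize the rings over which the additional condition can be omitted.

\begin{theorem}\label{rings}
For a ring $R$ the following statements are equivalent:
\begin{enumerate}[{\rm (1)}]
\item every quasi-tilting class in $\Modr R$ is silting;
\item for every finendo quasi-tilting module $Q$ there is a silting module $T$ with $\Add(Q)=\Add(T)$;
\item if $I$ is an ideal, $N\in\Modr R/I$, and the left module $I/I^2$ is in $\Gen(N^\top)$, then the left module $I$ is in $\Gen(N^\top)$.
\end{enumerate}

Over such a ring every enveloping torsion class is silting.
\end{theorem}

\begin{proof}
The equivalence (1)$\Leftrightarrow$(2) and the last statement follow from the facts recalled at the beginning of the section.

(1)$\Rightarrow$(3) Let $\CALD={^\top(N^\top)}$ be the smallest silting class containing $N$. For $X\in\CALD$ we have $X\otimes(I/I^2)=0$, hence $XI=XI^2$. By Proposition \ref{structure} the class $\CALD\cap\Modr R/I$ is quasi-tilting, so it is silting. It contains $N$, so it equals $\CALD$. Thus every $X\in\CALD$ satisfies $XI=0$, and $X\otimes I\cong X\otimes(I/I^2)=0$. Since $\CALD^\top=N^\top$, Lemma \ref{null} gives $I\in\Gen(N^\top)$.

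(3)$\Rightarrow$(1) Let $R\to M$ be a special $\CT$-preenvelope with kernel $U$. We have $M^\top=(\widehat\CT)^\top$, so $U/U^2\in\Gen(M^\top)$ by Proposition \ref{structure}(c) and Lemma \ref{null}. Hence $U\in\Gen(M^\top)$, and Theorem \ref{general} applies.
\end{proof}

The first application extends \cite[Theorem 2.4]{BZ} and does not use projective covers. Recall that an ideal $I$ is \textsl{right T-nilpotent} if for every sequence $(a_n)$ in $I$ some product $a_n\cdots a_2a_1$ is zero. Then $XI\ne X$ for every non-zero right module $X$, \cite[Lemma 28.3]{AF}. A ring is \textsl{left semiartinian} if all non-zero left modules have non-zero socle.

\begin{theorem}\label{nilpotent}
Suppose that in every factor ring of $R$ the ideals without non-zero idempotents are right T-nilpotent. Then every quasi-tilting class in $\Modr R$ is silting. This applies in each of the following cases:
\begin{enumerate}[{\rm (a)}]
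\item $R$ is left semiartinian;
\item $R/J(R)$ is von Neumann regular and $J(R)$ is right T-nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\CT$ be quasi-tilting, and let $V\subseteq U$ be the annihilators of $\widehat\CT$ and $\CT$. Suppose that $e\in U$ and $e-e^2\in V$. Then $R/R(1-e)\in\CT^\top$, so every $X\in\widehat\CT$ satisfies $X=X(1-e)$, and hence $Xe=0$. Thus $e\in V$. By hypothesis $U/V$ is right T-nilpotent. For $X\in\widehat\CT$ the $R/V$-module $XU$ satisfies $(XU)U=XU$ by Proposition \ref{structure}(c), so $XU=0$. Therefore $\CT=\widehat\CT$.

Both (a) and (b) pass to factor rings, so it is enough to consider an ideal $I$ of $R$ without non-zero idempotents. In case (a), left multiplication by an element of $J(R)$ strictly lowers the level of a non-zero element in the socle series of $_RR$, so $J(R)$ is right T-nilpotent. In both cases every non-zero ideal of $R/J(R)$ contains a non-zero idempotent; for (a) we use that minimal left ideals of a semiprime ring are generated by idempotents. Since idempotents lift modulo the nil ideal $I\cap J(R)$, we conclude that $I\subseteq J(R)$.
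\end{proof}

The theorem for hereditary rings, \cite[Theorem 2.6]{BZ}, extends as follows.

\begin{theorem}\label{weak}
For a ring $R$ of weak global dimension at most one the following statements are equivalent:
\begin{enumerate}[{\rm (1)}]
\item every quasi-tilting class in $\Modr R$ is silting;
\item every enveloping torsion class in $\Modr R$ is silting;
\item every idempotent ideal of $R$ is the trace of a projective right module.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is contained in Theorem \ref{rings}.

(2)$\Rightarrow$(3) If $I$ is idempotent then $\Modr R/I$ is a torsion class with envelopes $X\to X/XI$. We apply Corollary \ref{ttf}.

(3)$\Rightarrow$(1) Let $R\to M$ be a special $\CT$-preenvelope with kernel $U$. The left module $U$ is flat, so $U/U^2\cong(R/U)\otimes U$ embeds in $M\otimes U=0$. Thus $U$ is idempotent, and $\Modr R/U$ is silting by Corollary \ref{ttf}. By Proposition \ref{structure}(a), $\CT$ is the intersection of two silting classes.
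\end{proof}

Right hereditary rings satisfy (3). Indeed, an idempotent ideal $I$ is then projective, and it is its own trace because $f(I)=f(I)I\subseteq I$ for all $f\in\Hom(I,R)$.

All our non-silting classes will come from the next lemma, which extends the idea of \cite[Example 5.4]{AH} and \cite[Example 2.5]{BZ}.

\begin{lemma}\label{obstruction}
Let $\varphi:R\to S$ be a ring homomorphism and $I$ an ideal of $R$ with $0\neq\varphi(I)\subseteq J(S)$. Let $\CS$ be a class of finitely presented left $R$-modules such that $I/I^2\in\Gen(\CS)$ and $S\otimes F=0$ for all $F\in\CS$. Then $\CT={^\top\CS}\cap\Modr R/I$ is a quasi-tilting class which is not silting.
\end{lemma}

\begin{proof}
The class $\CT$ is quasi-tilting by Proposition \ref{structure}, and it contains $S/J(S)$. If $F\in\CT^\top$ then the finitely generated left $S$-module $S\otimes F$ vanishes modulo $J(S)$, so it is zero by Nakayama's Lemma. Thus $S\in\widehat\CT$. But $S\notin\CT$, since $\varphi(I)\ne0$.
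\end{proof}

\begin{theorem}\label{commutative}
For a commutative ring $R$ the following statements are equivalent:
\begin{enumerate}[{\rm (1)}]
\item every quasi-tilting class in $\Modr R$ is silting;
\item for every prime ideal $\fp$, the only idempotent ideals of $R_\fp$ are $0$ and $R_\fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Suppose that $R_\fp$ has a non-zero proper idempotent ideal, and let $I$ be its preimage in $R$. Then $(I/I^2)_\fp=0$, so $I/I^2$ is generated by the modules $R/Rc$ with $c\notin\fp$. Lemma \ref{obstruction}, applied to $R\to R_\fp$, contradicts (1).

(2)$\Rightarrow$(1) Let $R\to M$ be a special $\CT$-preenvelope with kernel $U$, and let $\CG$ be the set of all finitely generated ideals $\fb$ with $M\fb=M$. It contains $R$ and it is closed under products. By \cite[Section 4]{AH}, every silting class over a commutative ring is defined by a set of conditions $X\fb=X$ with $\fb$ a finitely generated ideal. Since $\widehat\CT$ is the smallest silting class containing $M$, we obtain
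$$\widehat\CT=\{X\in\Modr R\mid X\fb=X\text{ for all }\fb\in\CG\}.$$

Suppose that there is $x\in U$ such that $\Ann(x)$ contains no member of $\CG$. By Zorn's Lemma there is an ideal $\fp\supseteq\Ann(x)$ which is maximal among the ideals containing no member of $\CG$. It is prime because $\CG$ is closed under products. We have $R_\fp\in\widehat\CT$, so $U_\fp$ is idempotent by Proposition \ref{structure}(c). Moreover $U_\fp\ne0$, since $x/1\ne0$.

By (2) we have $U\not\subseteq\fp$, so $\fp+U$ contains some $\fb\in\CG$. Then $\fb\subseteq\fa+U$ for a finitely generated ideal $\fa\subseteq\fp$. From $MU=0$ we get $M\fa=M$, that is $\fa\in\CG$, a contradiction.

Therefore every $x\in U$ is annihilated by some $\fb\in\CG$, and $M\otimes Rx$ is an epimorphic image of $M/M\fb=0$. By Theorem \ref{general}, $\CT$ is silting.
\end{proof}

In (2) it is not enough to consider the maximal ideals.

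\begin{example}\label{local-domain}
Let $k$ be a field and $V=k\oplus\fn$ a valuation domain with maximal ideal $\fn=\fn^2\ne0$. Put $A=k+sV[s]\subseteq V[s]$, and let $R$ be the localization of $A$ at its maximal ideal $sV[s]$. Then $R\subseteq V[[s]]$ and $J(R)\subseteq sV[[s]]$, so $\bigcap_nJ(R)^n=0$. Hence the local domain $R$ has no non-trivial idempotent ideals.

The ideal $\fp=s\fn[s]$ of $A$ is prime, with $A/\fp=k[s]$, and $s\fp=\fp^2$. So $A_\fp$, which is a localization of $R$, has a non-zero idempotent maximal ideal. Thus $R$ has a quasi-tilting class which is not silting.
\end{example}

\section{Non-silting classes}

Quasi-tilting classes of right modules are silting over right perfect rings and over left noetherian rings. We show in this section that both statements become false on the other side. Recall that $R$ is left perfect if and only if $R/J(R)$ is semisimple and for every sequence $(a_n)$ in $J(R)$ some product $a_1a_2\cdots a_n$ is zero, \cite[Theorem 28.4]{AF}.

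\begin{example}\label{left-perfect}
Let $k$ be a field, and let $\fn$ be the non-unital $k$-algebra with basis $\{e_{ab}\mid a,b\in\mathbb Q,\ a<b\}$ and multiplication $e_{ab}e_{cd}=\delta_{bc}e_{ad}$. It is nil, so $A=k\oplus\fn$ is a local ring. Fix an injection $\ell:\mathbb Q\to\mathbb N$, and let $\fb$ be the subalgebra of $\fn$ spanned by the $e_{ab}$ with $\ell(a)>\ell(b)$.

A product $y_1\cdots y_n$ of elements of $\fb$ is zero as soon as $n>\ell(a)$ for all $e_{ab}$ which occur in $y_1$. On the other hand $\fn\fb=\fn$, since for $a<b$ there is $c$ with $a<c<b$ and $\ell(c)>\ell(b)$, and then $e_{ab}=e_{ac}e_{cb}$. We put
$$R=\begin{pmatrix}k&A\\0&k\oplus\fb\end{pmatrix}\subseteq S=M_2(A),\qquad
J=\begin{pmatrix}0&A\\0&\fb\end{pmatrix},\qquad
I=\begin{pmatrix}0&\fn\\0&\fb\end{pmatrix}.$$
For every sequence $(r_n)$ in $J$ some product $r_1\cdots r_n$ is zero, and $R/J\cong k\times k$. So $J=J(R)$ and $R$ is left perfect.

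We have $0\ne I\subseteq M_2(\fn)=J(S)$. Since $\fn\fb=\fn$, the matrix units $E_{11}$ and $E_{12}$ annihilate the left module $I/I^2$. Hence this module is generated by $F=R/(RE_{11}+RE_{12})$. Finally $S\otimes F=0$, because $1=E_{11}+E_{21}E_{12}$. By Lemma \ref{obstruction} there is a quasi-tilting class in $\Modr R$ which is not silting. As in every left perfect ring, the idempotent ideals of $R$ are generated by idempotents, so they are traces of projective modules.
\end{example}

The noetherian example needs some preparation. Let $G$ be the group, under composition, of all increasing piecewise affine bijections of $\mathbb R$ with finitely many pieces and rational coefficients. We put
$$G_0=\{g\in G\mid g(0)=0\},\qquad G_+=\{g\in G\mid g(0)>0\},\qquad P=G_0\cup G_+.$$
Then $P$ is a monoid, $PG_+P\subseteq G_+$, and $G$ is the disjoint union of $G_+$, $G_0$ and $G_+^{-1}$.

The group $G$ is \textsl{locally indicable}, i.e. each non-trivial finitely generated subgroup $\Gamma$ maps onto $\mathbb Z$. To see this, let $c\geq-\infty$ be the infimum of the points moved by $\Gamma$. The germs on the right of $c$ give a non-trivial homomorphism from $\Gamma$ to the group of increasing affine maps. Its image maps onto $\mathbb Z$ by means of the slopes or, if these are all $1$, of the constant terms.

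We will use the following results.
\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item \cite{JL} Locally indicable groups satisfy the strong Atiyah conjecture over $\mathbb C$. Thus there is a division ring $D\supseteq\mathbb CG$ such that the rank over $D$ of every $a\in M_n(\mathbb CG)$ is the von Neumann dimension of the closure of $a\,\ell^2(G)^n$. In particular, $a$ is invertible over $D$ if and only if this dimension is $n$, that is, $a\,\ell^2(G)^n$ is dense in $\ell^2(G)^n$.
\item \cite[Section 7.2]{Co} Let $\Phi:\Lambda\to D$ be a homomorphism from a ring to a division ring, and let $\Sigma$ be the set of square matrices over $\Lambda$ whose images are invertible. Then the universal localization $\Lambda_\Sigma$ is a local ring, and its maximal ideal is the kernel of the induced map $\Lambda_\Sigma\to D$.
\end{enumerate}

Local rings attached to cones in left ordered groups were studied by Dubrovin, \cite{Du}. The rank estimate below is the wandering subspace argument known from the theory of subdiagonal algebras, \cite{Ar}; see also Linnell's work on right orderable groups, \cite{Li}.

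\begin{lemma}\label{local}
There are a local subring $S\subseteq D$ and a division subring $D_0\subseteq S$ such that $G_0\subseteq D_0$ and $G_+\subseteq J(S)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\mathbb CP$. The linear map $\Phi:\Lambda\to\mathbb CG_0\subseteq D$ which fixes $G_0$ and vanishes on $G_+$ is a ring homomorphism. Let $a\in M_n(\Lambda)$ be such that $\Phi(a)$ is invertible over $D$. We claim that $a$ is invertible over $D$.

Let $W$ and $W_+$ be the closures of $a\,\ell^2(P)^n$ and $a\,\ell^2(G_+)^n$, and let $E$ be the orthogonal complement of $W_+$ in $W$. These spaces are invariant under right translation by $G_0$. For $g\in G_+$ we have $Eg\subseteq Wg\subseteq W_+$, hence $Eg\perp E$, and so also $E\perp Eg^{-1}$. Thus
$$(*)\qquad Eg\perp E\quad\text{for all }g\in G\setminus G_0.$$

The orthogonal projection $\pi:\ell^2(P)^n\to\ell^2(G_0)^n$ vanishes on $W_+$ and satisfies $\pi(a\xi)=\Phi(a)\pi(\xi)$. Therefore $\pi(E)=\pi(W)$ contains $\Phi(a)\ell^2(G_0)^n$. This subspace is dense in $\ell^2(G_0)^n$, because $\Phi(a)$ has dense range in $\ell^2(G)^n$ and preserves each summand $\ell^2(G_0g)^n$. By polar decomposition of the $G_0$-equivariant operator $\pi|_E$, the space $E$ contains a $G_0$-equivariant isometric copy of $\ell^2(G_0)^n$. So there are $\xi_1,\dots,\xi_n\in E$ such that the vectors $\xi_ig$, $g\in G_0$, are orthonormal. By $(*)$ the vectors $\xi_ig$, $g\in G$, are orthonormal as well. They span a copy of $\ell^2(G)^n$ inside the closure of $a\,\ell^2(G)^n$, and the claim follows from (C).

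Let $\Sigma$ be as in (D). By the claim, the inclusion $\Lambda\subseteq D$ extends to $\Lambda_\Sigma\to D$. Its image $S$ is a non-zero factor ring of the local ring $\Lambda_\Sigma$. Hence $S$ is local, and $\Phi$ extends to a homomorphism $\Phi:S\to D$ with kernel $J(S)$. In particular $G_+\subseteq J(S)$. The subring $D_0=\{x\in S\mid\Phi(x)=x\}$ contains $G_0$. If $0\ne x\in D_0$ then $x\notin J(S)$, so $x^{-1}\in S$ and $\Phi(x^{-1})=x^{-1}$. Thus $D_0$ is a division ring.
\end{proof}

As in Jategaonkar's examples, \cite{Ja}, the chain condition will come from a non-surjective endomorphism of a division ring.

\begin{theorem}\label{right-noetherian}
There exist a right noetherian domain $R$ and a quasi-tilting class $\CT\subseteq\Modr R$ which is not silting. They can be chosen so that $R$ has a $\CT$-envelope.
\end{theorem}

\begin{proof}
We consider the elements $t\in G_+$ and $s\in G_0$ given by
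$$t(x)=x+1,\qquad s(x)=\min\{2x,\,x+1\},$$
and the subgroup $H\subseteq G_0$ of all elements which fix $[0,\infty)$ pointwise. We have $t^{-1}Ht\subseteq H$ and $s^{-1}Hs=H$. Moreover $u=t^{-2}st\in H$, since $s(x+1)=x+2$ for $x\ge0$. Let $\Delta$ be the division subring of $D_0$ generated by $H$. Then
$$(**)\qquad \Delta t\subseteq t\Delta,\qquad \Delta s=s\Delta,\qquad st=t^2u,\qquad 0\neq u\in\Delta.$$
Let $R$ be the subring of $S$ generated by $\Delta$, $s$ and $t$. It is a domain, and $I=tR$ is an ideal by $(**)$.

Let $R_n$ be the additive group generated by the products which involve elements of $\Delta$ and exactly $n$ letters from $\{s,t\}$. By induction, $(**)$ gives $R_nt\subseteq t^{n+1}\Delta$. The sum $\sum_nt^n\Delta$ is direct: a relation $\sum_{n\ge m}t^nc_n=0$ implies $c_m\in tS\subseteq J(S)$, hence $c_m=0$. It follows that $R=\bigoplus_{n\ge0}R_n$ is a graded ring. The ideal $I$ is graded, and it contains no power of $s$, since $I\subseteq J(S)$ and $s$ is a unit of $S$. Therefore $R/I$ is the skew polynomial ring $\Delta[s;\beta]$, where the automorphism $\beta$ is conjugation by $s$. This ring is noetherian. As $t^iR/t^{i+1}R\cong R/I$, all right modules $R/t^nR$ are noetherian.

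A non-zero graded right ideal contains some $0\ne f\in R_n$. It then contains $ft=t^{n+1}c$ with $0\ne c\in\Delta$, so it contains $t^{n+1}R$. Hence it is finitely generated. Applying this to the right ideal spanned by the leading terms of an arbitrary right ideal, and using induction on the degree, we obtain that $R$ is right noetherian.

We have $sI=t^2uR\subseteq I^2$, so the left module $I/I^2$ is generated by $R/Rs$. Also $S\otimes(R/Rs)=0$. By Lemma \ref{obstruction},
$$\CT=\{X\in\Modr R\mid XI=0\text{ and }Xs=X\}$$
is a quasi-tilting class which is not silting.

Finally, let $M=\Delta[s,s^{-1};\beta]=\bigcup_ns^{-n}(R/I)$, which is in $\CT$. Given $x_0\in X\in\CT$, we choose $x_n\in X$ with $x_{n+1}s=x_n$. Then $s^{-n}r\mapsto x_nr$ is a homomorphism $M\to X$ which sends $1$ to $x_0$. An endomorphism of $M$ which fixes $1$ fixes every $s^{-n}$, so it is the identity. Thus the canonical map $R\to M$ is a $\CT$-envelope.
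\end{proof}

Our last example explains why the results of Section 2 are stated for classes, or for modules up to $\Add$. Even over a noetherian ring, a finendo quasi-tilting module $Q$ can be partial silting and generate a silting class without being silting. It is asked in \cite{BHPST} whether a finendo quasi-tilting module which is $\tau$-rigid must be silting. With $\tau$-rigidity understood as the existence of a projective presentation $\sigma$ of $Q$ such that $\Gen(Q)\subseteq\CALD_\sigma$, the answer is therefore negative.

\begin{example}
Let $k$ be a field, $C=k[x,s]/(xs)$, and
$$R=\begin{pmatrix}C&C\\(x-1)C&C\end{pmatrix}\subseteq M_2(C),\qquad e=E_{11}.$$
Then $R$ is free of rank $4$ over $C$, and $R/xR\cong M_2(k[s])$. The silting class $\CT=\{X\mid Xs=X\}$ is annihilated by $x$. The module
$$Q=eR[s^{-1}]\oplus\Coker(eR\to eR[s^{-1}])$$
corresponds, by Morita equivalence, to the tilting $k[s]$-module $k[s^{\pm1}]\oplus k[s^{\pm1}]/k[s]$. Hence $Q$ is finendo quasi-tilting and $\Gen(Q)=\CT$.

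The first summand of $Q$ is presented by copies of $eR$ with generators $g_n$ and relations $g_n-g_{n+1}s$, $n\geq 0$. A presentation of the second is obtained by putting $g_0=0$. The direct sum $\rho$ of these presentations satisfies $\CALD_\rho=\{X\mid Xes=Xe\}$. This is a torsion class containing $Q$, so $Q$ is partial silting.

Suppose that $Q$ has a projective presentation $\sigma$ with $\CALD_\sigma=\CT$. Since $\CT$ contains the injective $R/xR$-modules, $\sigma$ is monic modulo $x$. By the Snake Lemma, the kernel of $\sigma$ modulo $(x,s)$ is isomorphic to $\{q\in Q\mid qs=0\}$, so it has dimension $2$. Since $Qs=Q$, the map $\sigma$ is a split epimorphism modulo $s$. Its kernel $N$ is a projective $R/sR$-module with $\dim_k N/Nx=2$. Thus $N$ is free of rank $2$ over $k[x]$, and $N/N(x-1)$ is a $2$-dimensional projective module over $R/(s,x-1)R$.

This algebra has two simple modules, and both of its indecomposable projective modules have dimension $2$. So one of the two simple modules $X$ satisfies $\Hom(N,X)=0$, which means that $X\in\CALD_\sigma$. But $Xs=0$, so $X\notin\CT$. Therefore $Q$ is not silting.
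\end{example}

\end{document}
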